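# Pointwise distribution of repetitions of ancestors in a finite population

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability $H(r,g)$ that an individual living $g$ generations ago appears exactly $r$ times in a present genealogical tree, for a population of $N$ individuals with $p$ random parents each. Derrida, Manrubia and Zanette predicted, from an independence assumption, a stationary shape $P_\infty$ with a power law at small $r$. We prove that $H(r,g)$ is a Poisson mixture of $P_\infty$ with vanishing *relative* error, uniformly from $r=1$ to the typical values of $r$, if and only if $g=o(N)$. When $g$ is of order $N$, the power law splits into branches labelled by the highest power of $2$ dividing $r$. We calculate these branches exactly.

*Keywords:* genealogy, branching processes, local limit theorem, finite size effects.

## 1 Introduction

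A power law derived from a fixed point equation describes an infinite system. In a finite system one has to ask over which scales it survives, and what replaces it outside them. For random genealogies, Derrida, Manrubia and Zanette [1,2] treated the weights of siblings as independent and obtained an equation for the rescaled number of repetitions of an ancestor. Its solution behaves as $w^\beta$ at small weight $w$. They supported the independence by computing the lowest correlations and by simulations.

Later work concerns the set of ancestors [3] or the weak convergence of weights. Matsen and Evans [4] proved the branching approximation for path counts over $g$ generations when $4^g\ll N$, and Barton and Etheridge [5] related the weights to reproductive values. Weak limits of stationary weights were proved for the biparental Moran model [6] and for sparse random digraphs [7]. Weak convergence says nothing about a single value $H(r,g)$, which can be exponentially small in $g$. Pointwise results are known for the Galton–Watson process itself, both for typical [8] and for small [9] values. They rely on an independence that is lost in a finite population after about $\ln N$ generations.

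Here we obtain pointwise asymptotics in the finite population, for up to order $N$ generations. We find the exact range of validity of the prediction of [1], and the different law which holds at the end of that range. We borrow the chain of descendants from [3] and the splitting of the generations into two stages from [9]. The Fourier estimates are in the spirit of the circle method and of Halász [10]. The long thin lines of descent responsible for small weights also occur in [11,12].

## 2 The neutral model of genealogical trees

### 2.1 The random parent model

Each generation has $N$ individuals, and generations are numbered $g=0,1,\dots$ into the past. Every individual has $p\ge2$ links to the preceding generation, whose endpoints are uniform and independent. The integer $p$ is fixed, and $p=2$ is sexual reproduction. Let $r_i(g)$ be the number of paths from a given present individual to individual $i$ of generation $g$. For $g\geq1$ put
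$$H(r,g)=\mathbb P\big(r_i(g)=r\big).$$
The mean number of repetitions is $L_g=p^g/N$.

Let $Z_n$ be the Galton–Watson process with generating function $f(z)=e^{p(z-1)}$, and let $W=\lim Z_n/p^n$. The fixed point of [1] is $Q(\lambda)=\mathbb E e^{\lambda W}$, which satisfies $Q(p\lambda)=f(Q(\lambda))$. The law of $W$ has an atom $S=f(S)<1$ at zero and a density $P_\infty$ on $(0,\infty)$. Write
$$\gamma=pS=p^{-a},\qquad a=1+\beta .$$
Since $\gamma e^{-\gamma}=pe^{-p}<p^{-1}e^{-1/p}$ and $\gamma<1$, we have $\gamma<1/p$, that is, $\beta>0$. The lattice version of $P_\infty$ is
$$\Pi_L(r)=\mathbb E\Big[e^{-LW}\frac{(LW)^r}{r!}\Big].$$

### 2.2 Results

Define
$$\kappa=1-\frac{(p-\gamma)(1+2\gamma)}{2(1-\gamma^2)},\qquad b=\frac{p-1}{2(1-\gamma)} .\tag{1}$$
For $p=2$, $\kappa\approx-0.730$ and $b\approx0.842$. For $p\ge3$ we also have $\kappa<0$, because $p-\gamma>2$.

In the following statements $L=L_g\ge1$, $N\to\infty$, and $\Lambda\ge p$ is any fixed number. The constants $c_0,C_0>0$ depend only on $p$.

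**Theorem 1.** *Uniformly for $g\le\Lambda N$ and $1\le r\le\min(\Lambda L,e^{c_0N})$,*
$$H(r,g)=(1+o(1))\;e^{\kappa\tau}\sum_{j\ge0:\ 2^j\mid r}\frac{(b\tau)^j}{j!}\,\Pi_L\Big(\frac r{2^j}\Big),\qquad \tau=\frac{\max\{0,\log_p(L/r)\}}{N}.\tag{2}$$

**Theorem 2.** *(a) Uniformly for $g\le c_0N$, $\ \sup_{r\ge1}L\,|H(r,g)-\Pi_L(r)|\to0$.*

*(b) If $g\ge C_0N$, there is an integer $r\in[L,pL)$ for which $L\,H(r,g)\to\infty$.*

**Corollary.** *The ratio $H(r,g)/\Pi_L(r)$ tends to $1$ uniformly for $1\le r\le\Lambda L$ if and only if $g=o(N)$. In that case $H(r,g)\asymp L^{-1}(r/L)^\beta$ on this whole range, and $L\,H(r,g)\sim P_\infty(r/L)$ on it whenever $r\to\infty$.*

### 2.3 Descendants

Attach a vector $x$ of nonnegative integers to generation $s$, and put $R_s(x)=\sum_jx_jr_j(s)$. Give each individual of generation $s-1$ the sum of the values at the ends of its $p$ links, and iterate. This defines a Markov chain $x(n)$ with $x(0)=x$, and
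$$R_s(x)=R_{s-n}(x(n)).\tag{3}$$
The chain up to step $n$ is independent of the vector $r(s-n)$. For $|z|\le1$, with $0^0=1$,
$$\mathbb E\big[z^{R_{s+1}(x)}\,\big|\,r(s)\big]=\prod_{l=1}^N\Big(\frac1N\sum_{j=1}^Nz^{x_jr_l(s)}\Big)^p.\tag{4}$$

Let $k$ be the number of positive entries of $x$, and $m$ its largest entry. Given $x$, the next value of $k$ is binomial with parameters $N$ and $u=1-(1-k/N)^p$. We call $x$ *live* if $0<k<N$. The values $k=0$ and $k=N$ are absorbing. We write $v1_k$ for any vector whose positive entries are $k$ copies of $v$. In particular $H(r,g)=\mathbb P(R_g(1_1)=r)$.

Throughout, $N$ is large and $\epsilon=1/(100p)$. Positive constants $c$ depend only on $p$. Constants $C$ may also depend on $\Lambda$ and on fixed exponents $A,B$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to the nearest integer. Put
$$M(s)=\frac1N\sum_j\Big(\frac{r_j(s)}{L_s}\Big)^2,\qquad d_s(\theta)=\frac1N\sum_j\big(1-\cos2\pi\theta r_j(s)\big).$$
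Finally, let $V_B(k)=(1/k-1/N)^B$ for $0<k\le N$, and $V_B(0)=0$. Note that $V_B\ge N^{-2B}$ on live states, and $V_B(k)\ge(2k)^{-B}$ for $1\le k\le N/2$.

The next two lemmas replace the independence assumption. They are proved in the appendix.

**Lemma 1.** *Let $\delta=\epsilon/4$. For every $A>0$, $s\le N$ and $Y\ge1$:*

*(a) If $L_s\ge1/p$, then $\mathbb EM(s)^A\le C$.*

*(b) If $Y\le L_s$, at least $\epsilon N$ individuals have $r_j(s)\ge L_s/Y$, except with probability $CY^{-A}+e^{-cN}$.*

*(c) If $L_s\|q\theta\|\ge Y$ for all integers $1\le q\le Y$, then $\mathbb P(d_s(\theta)<\delta)\le CY^{-A}+e^{-cN}$.*

**Lemma 2.** *For every $A\ge0$, every sufficiently large integer $B$, every live $x$ and $n\le\Lambda N$,*
$$\mathbb E_x\big[m(n)^AV_B(k(n))\big]\le C\gamma^n\,m^AV_B(k).\tag{5}$$
*If $k>\epsilon N$, then also $\mathbb E_xV_B(k(1))\le\frac\gamma2V_B(k)$.*

## 3 Generating function

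### 3.1 The fixed point

We use two classical facts about the branching process; see [13] and the summary in [9, §1].

* The iterates of $f$ satisfy $\gamma^{-n}(f_n(z)-S)\to\Phi(z)=\sum_k\nu_kz^k$, locally uniformly in $|z|<1$. Here $\Phi\circ f=\gamma\Phi$ and $\Phi'(S)=1$.
* The density $P_\infty$ is continuous and positive. As $w\to0$, $w^{-\beta}P_\infty(w)$ differs by $o(1)$ from a continuous positive function of $\log_pw$ of period $1$.

The first fact gives, for $k\ge1$ and any fixed $\xi\in(0,1)$,
$$\gamma^{-n}\mathbb P(Z_n=k)\to\nu_k,\qquad \gamma^{-n}\mathbb P(Z_n=k)\le C_\xi\,\xi^{-k}.\tag{6}$$

Let $\operatorname{Re}\lambda\le0$ and $\lambda\neq0$. If $|Q(\lambda)|=1$, the fixed point equation forces $Q(\lambda/p^n)=1$ for all $n\ge1$, contradicting $Q'(0)=1$. Hence $Q$ maps $\{\operatorname{Re}\lambda\le0,\ 1\le|\lambda|\le p\}$ to a compact subset of the open unit disc. Iterating $f$ gives
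$$|Q(\lambda)-S|\le C(1+|\lambda|)^{-a},\qquad\operatorname{Re}\lambda\le0.\tag{7}$$
Since $a>1$, the density $P_\infty$ is bounded.

For $r\ge1$ we have $L\,\Pi_L(r)=\mathbb EP_\infty(\Gamma/L)$, where $\Gamma$ is a gamma variable of shape $r+1$. The second fact therefore gives, uniformly for $L\geq 1$ and $1\le r\le\Lambda L$,
$$\Pi_L(r)\asymp L^{-1}(r/L)^\beta,\qquad L\,\Pi_L(r)\sim P_\infty(r/L)\ \text{ if }r\to\infty.\tag{8}$$

Let $\Pi^{(k)}_L(r)$ be the coefficient of $z^r$ in $Q(L(z-1))^k$. The fixed point equation gives
$$\Pi_{L_{s+t}}(r)=\sum_{k\ge1}\mathbb P(Z_t=k)\,\Pi^{(k)}_{L_s}(r),\qquad r\ge1.\tag{9}$$
On the circle $|z|=e^{-1/L}$, with $L\geq1$, we have $|Q(L(z-1))|\le Q(-1/2)<1$. Cauchy's formula applied to $Q^k-S^k$, together with (7), yields
$$L\,\Pi_L^{(k)}(r)\le Ce^{-ck},\qquad1\le r\le\Lambda L.\tag{10}$$

### 3.2 Away from the rationals

Fix $\eta>0$ so small that $a'=a(1-2\eta)>1+\eta$, and put $\chi=a'-1-\eta$. For $X\ge1$ let
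$$\mathcal M(X)=\{\theta\in\mathbb R/\mathbb Z:\ \|q\theta\|<X/L_s\text{ for some integer }1\le q\le X^\eta\}.$$
This set has measure at most $2X^{1+\eta}/L_s$. Write $R=R_s(x)$ and $\psi(z)=\mathbb E[z^R;R>0]$.

**Proposition 1.** *There is $c_1=c_1(p)\in(0,1)$ such that, for $s\le c_1N$, $1\le k\le N/2$, $X\ge m^{4/\eta}$ and $0\le\rho\le1$,*
$$\int_{\theta\notin\mathcal M(X)}|\psi(\rho e(\theta))|\,d\theta\le CX^{-\chi}/L_s .$$

*Proof.* It suffices to show that $|\psi(\rho e(\theta))|\le CX^{-a'}$ for $\theta\notin\mathcal M(X)$. The claim then follows by summing over the sets $\mathcal M(2^{i+1}X)\setminus\mathcal M(2^iX)$.

We may assume that $X$ is large. Since $\theta\notin\mathcal M(X)$, we have $X\le L_s\le p^{c_1N}$. Put
$$k_*=\lceil(2a/\delta)\ln X\rceil,\qquad n_*=\lfloor(1-\eta)\log_pX\rfloor-1.$$
For small $c_1$ we have $2pk_*\le N/2$, and the term $e^{-cN}$ of Lemma 1 is at most $X^{-a}$.

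Let $T\ge0$ be the first time at which $k(T)=0$ or $k(T)\ge k_*$. We discard three events, each of probability at most $CX^{-a'}$.

1. The event $T>n_*$. By (5), its probability is at most $C(2k_*)^B\gamma^{n_*}$.
2. The event $1\le T\le n_*$, $k(T)>2pk_*$. By the Chernoff bound, its probability is at most $n_*e^{-pk_*/3}$.
3. The event $1\le T\le n_*$, $1\le k(T)\le2pk_*$, $m(T)>X^{\eta/2}$. By (5), its probability is at most $C(4pk_*)^B\,m^AX^{-A\eta/2}\le C(\ln X)^BX^{-A\eta/4}$, and we take $A>4a/\eta$.

If $k(T)=0$, then $R=0$, which contributes nothing to $\psi$. In the remaining case we condition on $T$ and on $y=x(T)$. The vector $y$ has $k'\in[k_*,N/2]$ positive entries, each at most $X^{\eta/2}$. Put $s'=s-T-1$.

For $|\zeta|\le1$ and $0\le h\le1$,
$$|1-h+h\zeta|\le e^{-h(1-h)(1-\operatorname{Re}\zeta)},\qquad 1-h\cos\phi\ge\tfrac12(1-\cos\phi).$$
Apply the first inequality to each factor of (4), with $h=k'/N$, and the second to each power of $z=\rho e(\theta)$. Jensen's inequality then gives
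$$\big|\mathbb E[z^{R_{s'+1}(y)}\mid r(s')]\big|\le\exp\Big(-\frac12\sum_{j:y_j>0}d_{s'}(y_j\theta)\Big)\le\frac1{k'}\sum_{j:y_j>0}e^{-k'd_{s'}(y_j\theta)/2}.$$
For $q\le X^{\eta/2}$ we have $qy_j\le X^\eta$, and therefore $L_{s'}\|qy_j\theta\|\ge Xp^{-T-1}\ge X^\eta$. By Lemma 1(c) with $Y=X^{\eta/2}$, the expectation of the right side is at most $e^{-\delta k_*/2}+CX^{-a}\le CX^{-a}$.

The same bound holds for $\rho=0$, where it controls the conditional probability of $R=0$. Subtracting this probability completes the proof. ∎

**Proposition 2.** *Let $A_0=4(1+\eta)/\eta$. Suppose that $s\le c_1N$, $L_s\ge1$, $1\le k\le N/2$ and $1\le r\le\Lambda L_s$. For every $A$,*
$$L_s\,\mathbb P(R=r)\le Cm^{A_0}k^{-A}.\tag{11}$$
*If $k>\epsilon N$, then also*
$$L_s\,\mathbb P(R=r)\le Cm^{A_0}\big[(NL_s/r)^{-A}+e^{-cN}\big].\tag{12}$$

*Proof.* Put $\ell=\mathbb Ee^{-R/r}$. Apply Cauchy's formula on $|z|=e^{-1/r}$, using $|\psi|\le\ell$ on $\mathcal M(X)$ and Proposition 1 elsewhere. With $X=m^{4/\eta}\ell^{-1/a'}$ we get
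$$L_s\,\mathbb P(R=r)\le C(X^{1+\eta}\ell+X^{-\chi})\le Cm^{A_0}\ell^{\chi/a'}.$$
By (4),
$$\ell\le\mathbb E\exp\Big(-\frac{pk}N\sum_l\big(1-e^{-r_l(s-1)/r}\big)\Big).$$
By the Cauchy–Schwarz inequality, at least $N/(4M(s-1))$ individuals have $r_l(s-1)\ge L_{s-1}/2$. Lemma 1(a) then gives $\ell\le Ck^{-A}$ for every $A$, which proves (11).

If $k>\epsilon N$, Lemma 1(b) with $Y=L_{s-1}/r$ gives $\ell\le C(L_s/r)^{-A}+e^{-cN}$; this bound is trivial if $Y<1$. Combining the two bounds on $\ell$, in which $A$ is arbitrary, proves (12). ∎

### 3.3 The local limit

**Proposition 3.** *For fixed $k\geq 1$, uniformly in $s\le c_1N$ with $L_s\ge1$,*
$$\sup_{r\ge1}L_s\big|\mathbb P(R_s(1_k)=r)-\Pi^{(k)}_{L_s}(r)\big|\to0 .$$

*Proof.* We first show that
$$\mathbb Ez^{R_s(1_k)}-Q(L_s(z-1))^k\to0\quad\text{uniformly in }|z|\le1,\ 1\le s\le N.\tag{13}$$
Let $G_s=N^{-1}\sum_jz^{r_j(s)}$ and $q_s=Q(L_s(z-1))$, so that $q_{s+1}=f(q_s)$. For $x=1_k$, the product (4) equals $f(G_s)^k+O(k^2/N)$. It is therefore enough to prove that $\mathbb E|G_s-q_s|\to0$ uniformly.

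Changing one of the $pN$ links changes $G_{s+1}$ by at most $4/N$. By McDiarmid's inequality [14], for each $z$, with probability $1-o(1)$ uniformly in $z$,
$$|G_{s+1}-f(G_s)|\le N^{-1/4}\quad\text{for all }s\le N.\tag{14}$$
The factorial moment $F_s=N^{-1}\mathbb E\sum_jr_j(s)(r_j(s)-1)$ satisfies $F_0=0$ and $F_{s+1}\le pF_s+L_{s+1}^2$. Hence $F_s\le2L_s^2$. Expanding both $G_s$ and $q_s$ around $z=1$ gives
$$\mathbb E|G_s-q_s|\le C(L_s|1-z|)^2 .$$

Fix a large $n$. As long as $L_s|1-z|\le p^{-2n}$, this error is at most $Cp^{-4n}$. Since $|f'|\le p$ on the unit disc, the error is at most $Cp^{-n}+o(1)$ during the next $3n$ generations. At the end of these, $|q_s-S|\le C\gamma^n$ by (7).

Thus, with probability $1-O(p^{-n/2})-o(1)$, both $G_s$ and $q_s$ then lie in the disc of radius $p^{-n/2}+C\gamma^n$ about $S$. The map $f$ contracts this disc, so by (14) they remain in it. Letting $N\to\infty$ and then $n\to\infty$ proves (13).

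Now compare $\psi(z)$ with $Q(L_s(z-1))^k-Q(-L_s)^k$ on $z=e(\theta)$. On $\mathcal M(X)$, their difference has integral $o(1)X^{1+\eta}/L_s$, by (13) at $z$ and at $0$. On the complement, the integral of its modulus is at most $C(X^{-\chi}+kX^{1-a})/L_s$, by Proposition 1 and (7). Fourier inversion, with $N\to\infty$ and then $X\to\infty$, gives the result. ∎

The case $k=1$ is Theorem 2(a).

## 4 Perturbation theory in $1/N$

An ancestor with $r\ll L$ has few descendants during about $\log_p(L/r)$ generations. Corrections of order $1/N$ accumulate over this period, and we now sum them.

### 4.1 Long thin lines of descent

Start the chain from $x(0)=1_1$. Call the multiset of positive entries of $x$ its *type*. Define
$$D_v(\tau)=e^{\kappa\tau}\frac{(b\tau)^j}{j!}\ \text{ if }v=2^j,\qquad D_v(\tau)=0\ \text{ otherwise}.$$

**Proposition 4.** *For fixed $v,k\geq1$, uniformly in $t\le\Lambda N$,*
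$$\gamma^{-t}\,\mathbb P\big(x(t)\text{ has type }v1_k\big)=\gamma^{-t}\,\mathbb P(Z_t=k)\,D_v(t/N)+o(1).$$
*Any fixed type containing two different values has probability $o(\gamma^t)$.*

*Proof.* Call it a *collision* when an individual has two or more links to positive entries. For a fixed initial type and a fixed number of steps, collisions have probability $O(1/N)$. The chain therefore converges in total variation to independent copies of $Z$, each carrying the value of its founder. This settles the case of bounded $t$.

Write $\langle F\rangle_t=\gamma^{-t}\mathbb E[F(x(t));\,x(t)\text{ live}]$. Let $n_v(x)$ count the entries equal to $v$. Let $n_v^{(2)}(x)$ count the ordered pairs of positive entries with sum $v$, where the same entry may be used twice. Put
$$h_v(t)=\langle S^{k-1}n_v\rangle_t,\qquad\mu=p-\gamma=-\ln S.$$

*One generation.* Given $x$, the new entries $x'_j$ are independent. Hence
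$$\mathbb E\big[S^{k'-1}n_v(x')\big]=N\,\mathbb P(x_1'=v)\,\big(1-(1-S)u\big)^{N-1}.$$
For $k\le N^{1/3}$ the two factors are
$$N\,\mathbb P(x_1'=v)=p\Big(1-\frac{(p-1)k}N\Big)n_v+\frac{p(p-1)}{2N}n_v^{(2)}+O\Big(\frac{k^3}{N^2}\Big),$$
$$\big(1-(1-S)u\big)^{N-1}=S^k\Big[1+\frac\mu N\Big(k-\frac{(1-\gamma)k^2}2\Big)+O\Big(\frac{k^4}{N^2}\Big)\Big].$$
For $k>N^{1/3}$, all terms are $O(e^{-ck})=O(N^{-2}V_B(k))$. The absorbing state $k'=N$ contributes at most $NS^{N-1}$. Using (5) to average the errors, we obtain
$$h_v(t+1)=h_v(t)+\frac1N\langle K_v\rangle_t+O(N^{-2}),\tag{15}$$
where
$$K_v=S^{k-1}\Big[(1-\gamma)\Big(k-\frac{\mu k^2}2\Big)n_v+\frac{p-1}2\,n^{(2)}_v\Big].$$
By (5), $\langle K_v\rangle_t$ is bounded.

*Averaging.* Let $F$ be a function of the type, with $|F|\le Ce^{-ck}$, such that $F(v1_k)=0$ for all $v$ outside a finite set. Put $\bar F(v)=\sum_{k\geq1}\nu_kF(v1_k)$. We claim that
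$$\langle F\rangle_t-\sum_v\bar F(v)h_v(t)\to0\qquad\text{as }N,t\to\infty,\ t\le\Lambda N.\tag{16}$$
For fixed $n$ we have $\langle F\rangle_t=\langle F_{N,n}\rangle_{t-n}$, where $F_{N,n}(x)=\gamma^{-n}\mathbb E_x[F(x(n));\,x(n)\text{ live}]$.

Fix the type of $x$, and let $N\to\infty$ and then $n\to\infty$. By (6), the event that two of the $k$ limiting branching processes are alive at time $n$ contributes $O(\gamma^n)$ to $F_{N,n}(x)$. If exactly one is alive, the others are extinct, which has limiting probability $S^{k-1}$. Thus
$$F_{N,n}(x)\to F_\infty(x)=S^{k-1}\sum_v\bar F(v)n_v(x).$$

By Lemma 2, $|F_{N,n}|+|F_\infty|\le CV_{B+1}(k)\le CV_B(k)/k$ on live states, uniformly in $n$, and $\langle mV_B\rangle_{t-n}\le C$. Types with $\max(k,m)>J$ therefore contribute $O(1/J)$. Only finitely many other types exist, so we may replace $F_{N,n}$ by $F_\infty$. Finally, $h_v(t-n)=h_v(t)+O(n/N)$ by (15). This proves (16).

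*The coefficients.* The numbers $k\nu_kS^{k-1}$ form a probability distribution, because $\Phi'(S)=1$. Its generating function is $\varphi(y)=y\Phi'(Sy)$. Differentiating $\Phi\circ f=\gamma\Phi$ gives $\varphi(y)=y\,\varphi(e^{\gamma(y-1)})$. Its first two moments are therefore
$$m_1=\frac1{1-\gamma},\qquad m_2=\frac{1+2\gamma}{(1-\gamma)^2(1+\gamma)}.$$
It follows that
$$\bar K_v(v)=(1-\gamma)\Big(m_1-\frac{\mu m_2}2\Big)=\kappa,\qquad\bar K_v(v/2)=\frac{p-1}2\,m_1=b,$$
and $\bar K_v$ vanishes elsewhere. Terms indexed by $v/2$ are absent when $v$ is odd.

By (15) and (16),
$$h_v(t+1)-h_v(t)=N^{-1}\big(\kappa h_v(t)+b\,h_{v/2}(t)+o(1)\big),\qquad h_v(0)=\delta_{v,1}.$$
The error is bounded and tends to zero as $N,t\to\infty$. The functions $D_v$ solve $D_v'=\kappa D_v+bD_{v/2}$ with the same initial values. Induction on $v$ and Gronwall's inequality give $h_v(t)=D_v(t/N)+o(1)$ uniformly. Applying (16) to the indicator of a type, and using (6), finishes the proof. ∎

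The term in $b$ counts loops: a thin line splits and later rejoins, which doubles the number of paths.

### 4.2 Proof of Theorem 1

Put $s=\min(g,\lceil\log_p(Nr)\rceil)$ and $t=g-s$. Then
$$L_s\ge1,\qquad r/\Lambda\le L_s<pr,\qquad t/N=\tau+O(1/N).$$
By (8), $\Pi_L(r)\asymp\gamma^t/L_s$. Since $e^{\kappa\tau}$ is bounded below, it suffices to prove (2) with an additive error $o(\gamma^t/L_s)$.

By (3), $H(r,g)=\mathbb P(R_s(x(t))=r)$. The state $k(t)=0$ gives $R=0$, and $k(t)=N$ gives $R\ge p^s>r$. Only live states contribute.

Fix $B$ for which Lemma 2 holds with $A=A_0+1$, and put $n_0=\lceil(2B+1)s\log_2p\rceil$. Both $s$ and $n_0$ are $O(c_0N+\ln N)$. We choose $c_0$ so small that $s+n_0\le c_1N$ and $\gamma^{-n_0}L_s\le e^{cN/2}$, with $c$ the constant in the error terms below.

*Many descendants: $\epsilon N<k(t)<N$.* Suppose first that $t>n_0$ and that $k(n)>\epsilon N$ for all $n\in[t-n_0,t]$. By both parts of Lemma 2, this has probability at most
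$$CN^{2B}\gamma^{t-n_0}(\gamma/2)^{n_0}\le C\gamma^t/(NL_s).$$

Otherwise there is $n\ge1$, with $t-n_0<n\le t$, such that $1\le k(n-1)\le\epsilon N<k(n)$. The probability that moreover $k(n)>N/2$ is at most $CN^{2B}\gamma^ne^{-cN}$, by (5) and the Chernoff bound. If $k(n)\le N/2$, we apply (12) to $R_{g-n}(x(n))$, and use
$$\mathbb E[m(n)^{A_0};\,x(n)\text{ live}]\le CN^{2B}\gamma^n.$$
Summing over $n$, the total contribution is at most
$$CN^{2B}\sum_{t-n_0<n\le t}\gamma^n\Big[\frac{(Np^{t-n})^{-A}}{L_s}+e^{-cN}\Big].$$
For $A>\max(2B,a)$, this is $o(\gamma^t/L_s)$.

*Few descendants: $1\le k(t)\le\epsilon N$.* By (11),
$$L_s\,\mathbb P(R_s(x)=r)\le Cm^{A_0}V_B(k)/k.$$
Since $\langle m^{A_0+1}V_B\rangle_t\le C$, the types with $\max(k,m)>J$ contribute $O(\gamma^t/(JL_s))$. For the finitely many remaining types we use Propositions 3 and 4, and $R_s(v1_k)=vR_s(1_k)$. This gives
$$H(r,g)=\sum_{\substack{v,k\le J\\ v\mid r}}D_v(\tau)\,\mathbb P(Z_t=k)\,\Pi^{(k)}_{L_s}(r/v)+\big(O(1/J)+o(1)\big)\frac{\gamma^t}{L_s}.$$
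By (6), (10) and the factorial decay of $D_{2^j}$, removing the restriction $v,k\le J$ changes the sum by $\gamma^t/L_s$ times a quantity which tends to zero uniformly as $J\to\infty$. By (9), the full sum is $\sum_{v\mid r}D_v(\tau)\Pi_L(r/v)$. This is (2). ∎

### 4.3 Longer genealogies

*Proof of Theorem 2(b).* Suppose that $x=1_k$ and $pk\le N$. The next state has type $1_{pk}$ with probability
$$\binom N{pk}\Big[\frac{pk}N\Big(1-\frac kN\Big)^{p-1}\Big]^{pk}\Big(1-\frac kN\Big)^{p(N-pk)}\ge\Big(1-\frac kN\Big)^{pN}\ge e^{-2pk}.$$
Hence, with $n=\lfloor\log_pN\rfloor$, the state $x(n)$ has type $1_{p^n}$ with probability at least $e^{-4N}$.

At the next step, all $pN$ links end on these $p^n$ individuals with probability at least $p^{-pN}$. Every entry then equals $p$, so the number of repetitions is exactly $r=p^{g-n}\in[L,pL)$. Therefore
$$L\,H(r,g)\ge N^{-1}p^{g-pN}e^{-4N},$$
and any $C_0>p+4/\ln p$ will do. ∎

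*Proof of the Corollary.* If $g=o(N)$, then $\tau\to0$. By (8), the terms $j\ge1$ of (2) are negligible, and all the assertions follow. Otherwise, along a subsequence, $g/N$ tends to a limit $\tau_0\in(0,\infty]$. If $\tau_0$ is finite, (2) gives $H(1,g)/\Pi_L(1)\to e^{\kappa\tau_0}<1$. If it is infinite, Theorem 2(b) and (8) show that the ratio is unbounded. ∎

## 5 Conclusions

The stationary shape of [1] describes the individual probabilities $H(r,g)$, including the whole power law region, precisely when $g=o(N)$.

For $g$ of order $N$, formula (2) gives the corrections. For odd $r$ and $w=r/L\le1$, it multiplies the prediction by $w^{-\kappa/(N\ln p)}$. The effective exponent is then $\beta+|\kappa|/(N\ln p)$. For $p=2$, and $r\to\infty$ in the range of Theorem 1, equation (2) becomes
$$\frac{L\,H(r,g)}{P_\infty(r/L)}\sim e^{\kappa\tau}\sum_{j=0}^{v_2(r)}\frac{(2^{-\beta}b\tau)^j}{j!},$$
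where $2^{v_2(r)}$ is the highest power of $2$ dividing $r$. When $\tau$ stays away from zero, neighbouring values of $r$ thus have asymptotically different probabilities. No limit law for the rescaled weights can detect this.

We have not treated growing populations, or relative errors for $r\gg L$. It also remains to locate, between $c_0N$ and $C_0N$, the generation at which the local limit theorem for typical $r$ fails.

## 6 Appendix: Estimates on ancestors and descendants

### 6.1 Proof of Lemma 1

*(a)* Let $M_A(s)=N^{-1}\sum_j(r_j(s)/L_s)^A$ for an integer $A\ge2$. We have $M_1=1$. By log-convexity, $M_i\le M_A^{(i-1)/(A-1)}$ for $1\le i\le A$, and $M_A\geq1$.

Expand the $A$-th power of $r_j(s+1)$, a sum over independent links, and group coinciding links. With $\pi$ running over the partitions of $\{1,\dots,A\}$,
$$\mathbb E[M_A(s+1)\mid r(s)]\le p^{-A}\sum_\pi\prod_{I\in\pi}pM_{|I|}(s)\le p^{1-A}M_A(s)+CM_A(s)^{\frac{A-2}{A-1}}.$$
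By Jensen's inequality, $y_s=(\mathbb EM_A(s))^{1/(A-1)}$ satisfies $y_{s+1}\le y_s/p+C$. Since $y_0=N$, we get $y_s\le1/L_s+C$. The inequality $M^{A-1}\le M_A$ gives (a).

*(b)* Take $n\le\epsilon N$ individuals, and let $n'$ be their number of distinct parents. If $n'<3n/2$, at least $pn/4$ of their links repeat an earlier endpoint. Thus
$$\mathbb P(n'<3n/2)\le(16pn/N)^{pn/4}.\tag{17}$$
For fixed $A$ and large $N$, it follows that $\mathbb E(n')^{-A}\le(3/4)^An^{-A}$ for all $1\le n\le\epsilon N$. It also follows that a set of at least $\epsilon N$ individuals has at least $\epsilon N$ parents, except with probability $e^{-cN}$.

We may assume that $Y\ge2$. Choose $l$ with $2p^l\le Y<2p^{l+1}$, and put $y=(4/3)^{l/2}$. By (a), $M(s-l)\le y$ except with probability $Cy^{-A}$. In that case at least $N/(4y)$ individuals of generation $s-l$ have at least $L_{s-l}/2\ge L_s/Y$ repetitions. All their ancestors have at least as many.

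The probability that the number of these ancestors stays below $\epsilon N$ for $l$ generations is at most
$$(\epsilon N)^A(3/4)^{Al}(4y/N)^A\le y^{-A}.$$
Once it reaches $\epsilon N$, it stays at least this large up to generation $s$, except with probability $Ne^{-cN}$. Since $y\ge cY^{c}$ and $A$ is arbitrary, (b) follows.

*(c)* We use two properties of $d_s$.

First, $\sqrt{d_s}$ is subadditive. This follows from $d_s(\theta)=(2N)^{-1}\sum_j|1-e(\theta r_j(s))|^2$ and Minkowski's inequality.

Second, (4) with $x=1_1$ gives
$$\mathbb E[d_{s+1}(\phi)\mid r(s)]\ge1-e^{-p(1-1/N)d_s(\phi)}\ge1.7\min(d_s(\phi),\delta).$$
Changing one link changes $d_{s+1}$ by at most $4/N$. By McDiarmid's inequality, if $d_s(\phi)\ge\delta/4$, then $d_{s+1}(\phi)\ge1.6\min(d_s(\phi),\delta)$, except with conditional probability $e^{-cN}$. So a value at least $\delta/4$ reaches $\delta$ within three generations, and then stays at least $\delta$.

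Suppose that $d_{s_1}(n\theta)\ge\delta$ for some integer $n\ge2$. By subadditivity, one of $\lfloor n/2\rfloor\theta$ and $\lceil n/2\rceil\theta$ has $d_{s_1}\ge\delta/4$. Three generations later its value is at least $\delta$. Repeating this halving, we obtain
$$d_s(\theta)\ge\delta\quad\text{if}\quad s_1+3\lceil\log_2n\rceil\le s\le N,\tag{18}$$
except with conditional probability $Ne^{-cN}$. The integer $n$ may depend on $r(s_1)$.

It remains to find $n$ and $s_1$. We may assume that $Y$ is large. Take $J=Y^\zeta$, with $\zeta=\zeta(p)\in(0,1)$ so small that $3\lceil\log_2(2J^2)\rceil\le\log_pY$. By Dirichlet's theorem there is $q\le J$ with $\omega=\|q\theta\|\le1/J$. By hypothesis, $L_s\omega\ge Y$.

Let $s_1$ be the largest integer with $L_{s_1}\omega\le\epsilon/4$. Then $s-s_1\ge\log_pY$ and $L_{s_1}\ge Y_1:=\epsilon J/(4p)$. By (b), except with probability $CY^{-A}+e^{-cN}$, at least $\epsilon N$ individuals have $r_j(s_1)\ge L_{s_1}/Y_1$. By Markov's inequality, at most $\epsilon N/2$ have $r_j(s_1)>2L_{s_1}/\epsilon$. So at least $\epsilon N/2$ individuals satisfy
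$$1/J\le r_j(s_1)\,\omega\le1/2 .$$
For each of them, the average of $1-\cos(2\pi iq\theta r_j(s_1))$ over the integers $1\le i\le\lceil J\rceil$ is at least $1/2$, by the bound on geometric sums. Hence $d_{s_1}(n\theta)\ge\epsilon/4=\delta$ for some $n=iq\le2J^2$. Now apply (18). ∎

### 6.2 Proof of Lemma 2

Primes denote values after one step. We always have $m'\le pm$, and $m'\le m$ if there is no collision. Let $U(k)=kS^k$ on live states and $U=0$ otherwise. We show that, for some $k_1$ independent of $N$,
$$\mathbb E\,m'^AU(k')\le m^A\big[\gamma U(k)+CN^{-1}V_B(k)\big],\tag{19}$$
$$\mathbb E\,m'^AV_B(k')\le m^A\big[\tfrac\gamma2V_B(k)+CU(k)\mathbf 1_{k<k_1}\big].\tag{20}$$

For $k\le N^{1/3}$,
$$\mathbb E\,k'S^{k'}=NuS\big(1-(1-S)u\big)^{N-1}=\gamma U(k)\big(1+O(k^2/N)\big).$$
A given individual has a collision with probability $O(k^2/N^2)$, independently of the other entries. Collisions therefore contribute at most $Cm^Ak^2e^{-ck}/N$ to the left side of (19). For $k>N^{1/3}$, the whole left side is at most $Cm^Ae^{-ck}\le m^AN^{-1}V_B(k)$. This proves (19).

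For (20), we bound the ratio $\mathbb EV_B(k')/V_B(k)$ in three ranges.

* If $k\le\epsilon N$, then $\mathbb P(k'<3k/2)\le e^{-ck}$. The ratio is at most $0.7^B+(2k)^Be^{-ck}$.
* If $\epsilon N<k\le(1-\epsilon)N$, then $(1-u)/u\le(N-k)/(2k)$, and $k'/N$ concentrates at $u$. The ratio is at most $0.7^B+N^{2B}e^{-cN}$.
* If $j=N-k<\epsilon N$, then $k'\ge N/2$ except with probability $e^{-cN}$. Also $N-k'$ is binomial with mean at most $j^2/N$, so its $B$-th moment is at most $(\epsilon j)^B+Cj^B/N$. The ratio is at most $(2\epsilon)^B+C/N$.

Take $B$ with $p^A\,0.7^B\le\gamma/4$, and then $k_1$ and $N$ large. This gives (20) for $k\ge k_1$. For $k<k_1$ its left side is at most $p^Am^A\le Cm^AU(k)$. The same bounds give the last assertion of the lemma.

Finally, put $\alpha_n=\mathbb E_x\,m(n)^AU(k(n))$ and $\sigma_n=\mathbb E_x\,m(n)^AV_B(k(n))$. Then $\alpha_0\le C\sigma_0$, and
$$\alpha_{n+1}\le\gamma\alpha_n+C\sigma_n/N,\qquad\sigma_{n+1}\le\tfrac\gamma2\sigma_n+C\alpha_n .$$
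The combination $\alpha_n+2C\sigma_n/(\gamma N)$ is multiplied by at most $\gamma(1+O(1/N))$ at each step. Hence $\alpha_n\le C\gamma^n\sigma_0$ for $n\le\Lambda N$. The second recursion then gives $\sigma_n\le C\gamma^n\sigma_0$, which is (5). ∎
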